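\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,geometry}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\Tex}{T_{\rm ext}}
\newcommand{\cT}{\mathcal T}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\title[Critical behaviour on evolving scale-free networks]{Critical behaviour of the contact process\\ on evolving scale-free networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{quote}
{\small {\bf Abstract:}
We study the contact process on a scale-free network of Chung--Lu type with power-law exponent $\tau$, in which a vertex of expected degree $k$ resamples its edges at a rate of order $k^\eta$. Jacob, Linker and M\"orters identified the region of parameters $(\tau,\eta)$ where the infection dies out quickly if the infection rate is small enough. Throughout this region we describe the phase transition in the infection rate. The transition is sharp: above a critical rate the infection survives for an exponential time, and at every smaller rate we find the exact order of the extinction time. It is also continuous, and we compute the critical exponents of the metastable density and of the decay of the density in time. They agree with the mean-field predictions for $\eta\ge\frac12$. For $\eta<\frac12$ new exponents appear, which vary continuously with the speed of the network. The proofs need no smallness assumption on any parameter.}
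\end{quote}

\medskip
\noindent\emph{MSc Classification:} Primary 05C82; Secondary 82C22, 82C27.

\section{Introduction}

Much of the interest in epidemics on scale-free networks goes back to the mean-field theory of Pastor-Satorras and Vespignani~\cite{PV}. For a power-law exponent $\tau>3$ it predicts a positive critical infection rate $\lambda_c$, above which the density of infected vertices grows like $(\lambda-\lambda_c)^{1/(\tau-3)}$ if $\tau<4$, and linearly if $\tau>4$. For the contact process on a static network this transition does not exist, as the critical rate is zero for every $\tau$, see~\cite{BBCS,CD}.

Temporal variability brings the transition back. In the model of Jacob and M\"orters~\cite{JM} and Jacob, Linker and M\"orters~\cite{JLM19,JLM24}, a vertex of expected degree $k$ resamples its edges at a rate of order $k^\eta$. If $\tau$ exceeds an explicit function of $\eta$, the infection dies out quickly for sufficiently small $\lambda$. These papers give a detailed picture of the limit $\lambda\downarrow0$. Their bounds lose constant factors in $\lambda$, and therefore leave the transition itself open:
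\begin{itemize}
\item Is it \emph{sharp}, so that a single value $\lambda_c$ separates polynomial from exponential extinction times?
\item How long does the infection last below $\lambda_c$? The exponent is asked for in~\cite[Section~3.5]{JLM24}.
\item Is it \emph{continuous}, and if so, what are its \emph{critical exponents}?
\end{itemize}
We answer these questions for the factor kernel, in the whole fast extinction region of~\cite{JLM24}.

\medskip
We first explain the answers heuristically. As found in~\cite{JLM19,JLM24}, a vertex of large degree $k$ is reinfected by its neighbours until it happens to be healthy at one of its updates. Up to logarithms this takes a time $k^\sigma$, where
\begin{equation}\label{sigma}
\sigma=\begin{cases}1-\eta&\text{if }\eta<0,\\ 1-2\eta&\text{if }0\le\eta<\frac12,\\ 0&\text{if }\eta\ge\frac12.\end{cases}
\end{equation}
Meanwhile the vertex infects about $k^{1+\sigma}$ others. A transmission reaches a vertex of degree larger than $k$ with probability about $k^{2-\tau}$. The infection therefore resembles a branching process whose offspring distribution has tail index
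\[
\alpha=\frac{\tau-2}{1+\sigma}.
\]
The mean is finite if $\tau>3+\sigma$, which is the fast extinction region. The variance is infinite if $\tau<4+2\sigma$. In that case a branching process with mean $1+\Delta$ survives with probability about $\Delta^{1/(\alpha-1)}$, and a critical one lasts $t$ generations with probability about $t^{-1/(\alpha-1)}$, as in Slack~\cite{Sla}.

The critical infection has a second way to survive until time $t$. It can grow until it finds a vertex of degree $t^{1/\sigma}$, which then holds it for the required time. This has probability about $t^{-(1+\sigma)/\sigma}$ and is the better strategy if $\tau<3+2\sigma$. A similar competition between many generations and long lifetimes is known for Bellman--Harris processes, see Vatutin~\cite{Vat}.

\medskip
The value of $\lambda_c$ is not explicit, and near it reinfections and depletion of neighbourhoods have effects of order one. The proofs deal with this in three steps.
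\begin{itemize}
\item \emph{An exact branching structure.} In the local limit, a vertex that updates while infected starts an independent copy of the process. We show that the infection between such regenerations is strictly subcritical at $\lambda_c$, and that the mean offspring kernel is comparable to a kernel of rank one. A count of pivotal transmissions around powerful vertices shows that its leading eigenvalue crosses the value one at linear speed.
\item \emph{Survival} on the finite network follows from a doubling argument that uses only newly created edges.
\item \emph{Extinction} on the finite network does not follow from local convergence, because the relevant times are polynomial in the network size. We cut an arbitrary infection path into pieces supported on disjoint sets of edges. Long pieces stay near one vertex, and it suffices to estimate them up to constants. Pieces of fixed duration are evaluated exactly in the local limit, and they compensate for these constants.
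\end{itemize}

Several ingredients have predecessors. Local limits of evolving inhomogeneous graphs are due to Dort and Jacob~\cite{DJ}, who also identify the metastable density in the region where $\lambda_c=0$. The branching process of regenerations was used by Fernley, M\"orters and Ortgiese~\cite{FMO} for an adaptive Erd\H os--R\'enyi graph. Keeping a vertex infected until its next update is the saturation device of~\cite{JLM24}, and our finite-size criteria are in the spirit of those for percolation, see~\cite{DT}. The closest sharpness result concerns random regular graphs with edge switching and is due to Baptista da Silva, Oliveira and Valesin~\cite{SOV} and Schapira and Valesin~\cite{SV}. The latter paper also uses submultiplicativity and a formula of Russo type, in a setting with bounded degrees. Critical exponents on rewired scale-free networks have been studied by approximate equations in~\cite{StO}. We know of no earlier rigorous determination of such exponents at a positive threshold.

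\section{Main result}

Fix $\tau>2$, $\eta\in\mathbb R$ and $\beta,\kappa_0>0$, and let $\gamma=1/(\tau-1)$. Vertex $i\in\{1,\dots,N\}$ has \emph{weight} $w_i=(N/i)^\gamma$ and updates at rate $\kappa(w_i)$, where $\kappa(w)=\kappa_0w^\eta$. At an update of $i$ all pairs $\{i,j\}$ are resampled independently, and become edges with probability
\[
p_{i,j}=\frac{\beta w_iw_j}{N}\wedge1 .
\]
The network starts from its stationary law, in which edges are independent with these probabilities. This is the model of~\cite{JLM19,JLM24} with the factor kernel. Infected vertices recover at rate one and infect each current neighbour at rate $\lambda>0$.

Start with all vertices infected. Let $\Tex$ be the extinction time and $I_N(t)$ the expected proportion of infected vertices at time $t$. By self-duality, see~\cite{JLM19,JLM24},
\begin{equation}\label{dual}
I_N(t)=\frac1N\sum_{i=1}^N\P_i(\Tex>t),
\end{equation}
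where under $\P_i$ only $i$ is initially infected. By Lemma~\ref{local} below, the limits
\[
I(t)=\lim_{N\to\infty}I_N(t),\qquad \rho(\lambda)=\lim_{t\to\infty}I(t)
\]
exist. Recall $\sigma$ from~\eqref{sigma}. Let $\iota=1$ if $0\le\eta<\frac12$ and $\iota=0$ otherwise. With the convention $1/0=\infty$, put
\[
\xi=\max\Big\{1,\frac{1+\sigma}{\tau-3-\sigma}\Big\},\qquad
\delta=\min\Big\{\xi,\,1+\frac1\sigma\Big\},
\]
\[
T_N=\begin{cases}N^{\gamma(1-\eta)}&\text{if }\eta<0,\\ N^{\gamma(1-2\eta)}/\log N&\text{if }0\le\eta<\frac12,\\ \log N&\text{if }\eta\ge\frac12.\end{cases}
\]
We write $\asymp$ for equality up to positive constant factors.

\begin{theorem}\label{main}
Suppose $\tau>3+\sigma$. There is $\lambda_c\in(0,\infty)$ with the following properties.
\begin{itemize}
\item[(a)] If $\lambda<\lambda_c$, then $\E[\Tex]\asymp T_N$, and $\Tex/T_N$ is tight in $(0,\infty)$. If moreover $\eta<\frac12$, then $I(t)=t^{-(\tau-2)/\sigma+o(1)}$ as $t\to\infty$.
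\smallskip
\item[(b)] If $\lambda=\lambda_c$, then $I(t)=t^{-\delta+o(1)}$ as $t\to\infty$. In particular $\rho(\lambda_c)=0$.
\smallskip
\item[(c)] If $\lambda>\lambda_c$, there is $c>0$ such that $\Tex\ge e^{cN}$ with high probability, and
\[
I_N(t_N)\to\rho(\lambda)>0\qquad\text{whenever $t_N\to\infty$ and $t_N\le e^{cN}$.}
\]
\item[(d)] As $\Delta\downarrow0$, the metastable density satisfies
\[
\rho(\lambda_c+\Delta)\asymp\begin{cases}
\Delta^{\xi}\,\big(\log\frac1\Delta\big)^{\iota(1+\xi)}&\text{if }\tau<4+2\sigma,\\[1mm]
\Delta\,\big(\log\frac1\Delta\big)^{\iota-1}&\text{if }\tau=4+2\sigma,\\[1mm]
\Delta&\text{if }\tau>4+2\sigma.
\end{cases}
\]
\end{itemize}
\end{theorem}

\begin{remark}
For $\tau<3+\sigma$ the infection survives for an exponential time at every $\lambda>0$, by~\cite[Theorem~1]{JLM24}. Theorem~\ref{main} divides the region $\tau>3+\sigma$ into three phases, separated by the lines $\tau=3+2\sigma$ and $\tau=4+2\sigma$. For $\eta\ge\frac12$ it confirms the exponent predicted in~\cite{PV}. For constant update rates, $\eta=0$, we find instead $\xi=2/(\tau-4)$ if $4<\tau<6$, and $\delta=2$ if $4<\tau\le5$.
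\end{remark}

\begin{remark}
For $\eta<0$ and small $\lambda$, the bounds of~\cite{JLM24} place the extinction time between $N^{\gamma(1-\eta)}/\log N$ and $N^{(1-\eta)/(2-\eta)}$. Part~(a) closes this gap and shows that the order is the same for all $\lambda<\lambda_c$.
\end{remark}

\begin{remark}
We do not determine the extinction time of the finite network at $\lambda=\lambda_c$. Nor do we treat the preferential attachment kernel, for which a positive threshold requires $\eta\ge\frac12$.
\end{remark}

Section~\ref{s:limit} introduces the limiting process and estimates local survival. In Section~\ref{s:crit} we define $\lambda_c$, and in Section~\ref{s:exp} we prove (b), (d) and the last statement of (a). Part (c) is proved in Section~\ref{s:surv}, and the rest of (a) in Section~\ref{s:ext}.

\subsubsection*{Notation}
From now on $\tau>3+\sigma$, so that $\max p_{i,j}\to0$. On $[1,\infty)$ define
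\[
\mu(dw)=(\tau-1)w^{-\tau}dw,\qquad \nu(dw)=w\,\mu(dw),
\]
\[
T(w)=\frac{w^\sigma}{(\log ew)^\iota},\qquad g(w)=\frac w{\kappa(w)},\qquad h(w)=wT(w),
\]
and let $B=[1,2]$. We write $\nu(f)=\int f\,d\nu$, and $f\otimes\nu$ for the kernel $f(w)\nu(dw')$. Constants $c,C$ may change from line to line and never depend on weights or on $N$. They are uniform for $\lambda$ in compact subsets of the range under consideration. Note that $T\ge c$ and $\kappa T\ge c$, so that $g\le Ch$. We fix $\zeta\in(0,1)$ so small that
\begin{equation}\label{zeta}
\nu(w^\zeta h)<\infty\qquad\text{and}\qquad\gamma(2+\sigma)+2\zeta<1 .
\end{equation}
We often use the Mecke formula $\E\sum_{x\in\Pi}F(x,\Pi\setminus\{x\})=\int\E F(x,\Pi)\,m(dx)$ for a Poisson process $\Pi$ of intensity $m$, and its version for tuples of points, see~\cite[Chapter~4]{LP}.

\section{The limiting process and local survival}\label{s:limit}

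\subsection{Lives}
The updates of a vertex cut its time line into intervals, which we call its \emph{lives}. A life $z$ has a weight $w_z$ and a time interval $I_z=[a_z,b_z)$. Given the updates, overlapping lives of distinct vertices $i,j$ are joined by an \emph{edge} independently with probability $p_{i,j}$, and the edge exists throughout the overlap. Each vertex carries a Poisson process of \emph{recoveries} of rate one. Each pair of vertices carries a Poisson process of rate $\lambda$, and the points that fall on an edge are the \emph{marks} of that edge. An \emph{infection path} moves forward in time, avoids recoveries, and may cross an edge at any of its marks. A life is \emph{touched} from the first moment at which it is infected.

To define the limit, consider the measure
\[
\Lambda(dv)=\mu(dw_v)\,\kappa(w_v)^2e^{-\kappa(w_v)(b_v-a_v)}\one_{\{a_v<b_v\}}\,da_v\,db_v
\]
on lives. The random tree $\cT_z$ rooted at a life $z$ is built as follows. Put recoveries on $I_z$. Take a Poisson process of lives $v$ with intensity $\beta w_zw_v\Lambda(dv)$, and put marks at rate $\lambda$ on each $I_z\cap I_v$. The lives that receive at least one mark are the children of $z$. Repeat this independently for each child. In addition, every life $z$ has a \emph{successor}. This is a life of the same vertex, with the same weight, which starts at $b_z$ and has an exponential length of rate $\kappa(w_z)$. It is the root of a new independent tree.

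Under $\P_w$ we start with a life $o$ of weight $w$, with $a_o=0$ and $b_o$ exponential of rate $\kappa(w)$, which is infected at time $0$. The infection spreads along infection paths. It passes from a life to its successor if the life is infected at its end. We use two properties throughout.
\begin{itemize}
\item[(P1)] The marks on the edges from $z$ to its children have intensity $\lambda\beta w_z\,dr\,\nu(dw_v)$, where $r\in I_z$ is the time of the mark and $v$ is the child. Seen from such a mark, $r-a_v$ and $b_v-r$ are independent exponentials of rate $\kappa(w_v)$.
\item[(P2)] Suppose $z$ is first infected at time $s$. Then the part of $\cT_z$ after time $s$ is a time-shifted copy of $\cT_o$ under $\P_{w_z}$, independent of the history of the infection. In particular its \emph{remaining time} $\ell_z=b_z-s$ is exponential of rate $\kappa(w_z)$.
\end{itemize}
Property (P1) is the Mecke formula. Property (P2) follows from it, since the marks and recoveries outside $\cT_z$ before time $s$ decide whether a mark at time $s$ is the first to infect $z$.

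A \emph{chain} with $k$ steps is a sequence of $k+1$ distinct vertices, together with marks at increasing times that join consecutive vertices. Every infected vertex is the end of a chain from the initial vertex, as one sees by tracing back first infections. For $k\ge1$, the expected number of chains with $k$ steps from $i$ to $j$ during $[0,L]$ is at most
\begin{equation}\label{chainN}
\frac{(\lambda\beta L)^k}{k!}\,\frac{w_iw_j}N\Big(\frac1N\sum_{l}w_l^2\Big)^{k-1}.
\end{equation}
Under $\P_w$, by (P1), the weights at the ends of such chains have intensity exactly
\begin{equation}\label{chain}
\frac{(\lambda\beta L)^k}{k!}\,w\,\Big(\int x^2\mu(dx)\Big)^{k-1}\nu(dw').
\end{equation}
In particular the limiting process does not explode. Let $S_L$ be the set of vertices whose life at time $L$ is touched by that time.

\begin{lemma}\label{local}
Fix $L>0$. If $w_{i_N}\to w$, the infection started from $i_N$ converges in law on $[0,L]$ to the process under $\P_w$. Moreover $\P_i(j\in S_L)\le C_Lw_iw_j/N$ for $i\ne j$, and
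\begin{equation}\label{mL}
\frac1N\sum_iw_i\,\E_i\sum_{j\in S_L}h(w_j)\longrightarrow m(L):=\int\nu(dw)\,\E_w\sum_{j\in S_L}h(w_j).
\end{equation}
\end{lemma}

\begin{proof}
Give each point in $[0,L]$ of the Poisson process of a pair $\{i,j\}$ an independent Bernoulli label with parameter $p_{i,j}$. Declare two lives joined if the first such point in their overlap has label one. This produces the marks in $[0,L]$ with the correct law.

The pairs that carry a label one form a graph $G^*$ with independent edges of probabilities $1-e^{-\lambda Lp_{i,j}}$, which is independent of the updates and recoveries. By the standard breadth-first exploration, see~\cite{BJR} or~\cite[Chapter~3]{vdH}, balls around $i_N$ in $G^*$ converge to those of the tree in which a vertex of weight $w$ has Poisson children with intensity $\lambda L\beta w\,\nu$. Given $G^*$, its vertices and edges are decorated independently. In the limit each edge has exactly one point with label one, at a uniform time. This point creates an edge between two lives if it is the first point of their overlap. The result is the process defined above. By~\eqref{chainN} and~\eqref{chain}, the infection leaves a ball of large radius before time $L$ with uniformly small probability. This proves the convergence.

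The bound on $\P_i(j\in S_L)$ follows by summing~\eqref{chainN}. For~\eqref{mL}, choose $i$ with probability proportional to $w_i$. The sum over $S_L$ is at most $Z_N$, the sum of $h$ over the ends of all chains from $i$, including the chain with no step. Now $Z_N$ converges in law to its analogue $Z$, and $\limsup\E Z_N\le\E Z<\infty$ by~\eqref{chainN} and~\eqref{chain}. Hence $(Z_N)$ is uniformly integrable.
\end{proof}

Write $\P_\mu=\int\P_w\,\mu(dw)$. By~\eqref{dual} and Lemma~\ref{local}, $I(t)$ is the $\P_\mu$-probability that the infection is alive at time $t$, and $\rho(\lambda)$ is the $\P_\mu$-probability that it survives forever.

\subsection{Local survival}
Let $\eps(w)$ be the $\P_w$-probability that $o$ is healthy at its end. We need its exact order for every fixed $\lambda>0$.

Call a life \emph{passable} if one can move forward from its birth to its end, crossing recoveries only by jumping between two marks of the same edge. In the limiting process, a root that is infected at its end is passable.

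\begin{lemma}\label{hub}
Consider a life of weight $w$, either as a root in the limiting process, or in the network with $N$ large. In the network we may condition on the past before its birth.
\begin{itemize}
\item[(i)] If it is infected at birth, it is healthy at its end with probability at most $C/(\kappa(w)T(w))$.
\item[(ii)] It fails to be passable with probability at least $c/(\kappa(w)T(w))$.
\item[(iii)] Under $\P_w$, given $b_o=\ell\le2/\kappa(w)$ and $r\le\ell$, the root is infected both at time $r$ and at its end with probability at least $c$.
\end{itemize}
In particular $\eps\asymp1/(\kappa T)$ and $1-\eps\ge c$.
\end{lemma}

\begin{proof}
Write $\kappa=\kappa(w)$ and let the life be $[0,\ell)$. A \emph{bridge} is a pair $r<r'$ such that an infection path leaves the life at time $r$ and first returns at time $r'$. Bridges do not depend on the recoveries of the life. If $J$ lies to the left of $J'$, and these two subintervals of the life fit into an interval of length one, then
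\begin{equation}\label{void}
\P(\text{no bridge from $J$ to $J'$})\le e^{-cw|J||J'|}.
\end{equation}
Indeed, it suffices to find a neighbour with weight in $B$ that has a mark in each interval and neither recovers nor updates in between. The number of these is Poisson, or a sum of independent indicators, with mean at least $cw|J||J'|$.

(i) Let $\ell\le1$. If there is a recovery, it suffices to have a bridge from before the first to after the last one. Distinguishing one from several recoveries, the probability of being healthy at time $\ell$ is at most
\begin{equation}\label{short}
\int_0^\ell e^{-cwx(\ell-x)}dx+\int_0^1\!\!\int_0^1e^{-cwxy}\,dx\,dy.
\end{equation}
If $\ell>1$, cut the life into $n=\lceil2\ell\rceil\ge3$ equal blocks. In each block choose an interval without recoveries: the initial one in the first block, the final one in the last block, and the longest one otherwise. Their lengths $x_1,\dots,x_n$ are independent. For $k\in\{1,n\}$ we have $\P(x_k\le y)\le3y$, and the other $x_k$ have bounded negative moments of every order. It suffices to have a bridge from the second half of each interval to the first half of the next. So for every $D$ the probability of being healthy at time $\ell$ is at most
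\begin{equation}\label{long}
\sum_{k<n}\E\, e^{-cwx_kx_{k+1}}\le Cw^{-1}+C_D\,\ell\, w^{-D}.
\end{equation}
The density of $\ell$ is at most $\kappa$ and its mean is $1/\kappa$. Integrating~\eqref{short} and~\eqref{long} with $D$ large gives the bound $C(1+\kappa\log ew)/w$. This is (i) for $\eta<\frac12$. For $\eta\ge\frac12$ use that a recovery occurs only with probability $1/(1+\kappa)$.

(ii) Consider a recovery at distance $x$ from the birth and $y$ from the end. With probability at least $\exp(-Cwy(x\wedge1))$ no edge has marks on both sides of it, and then the life is not passable. If $\eta<0$, there is a recovery with $y\le1/w$ with probability at least $c/w$, as required. If $\eta\ge0$, the density of $(x,y)$ on the event of exactly one recovery is $\kappa e^{-(1+\kappa)(x+y)}$, which is at least $c\kappa$ on $[0,1/\kappa]^2$. The part of this square where $xy\le1/w$ has area $\kappa^{-2}u(1+\log\frac1u)$, where $u=1\wedge(\kappa^2/w)$. We obtain $c\kappa\log(ew)/w$ if $\eta<\frac12$, and $c/\kappa$ if $\eta\ge\frac12$.

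(iii) The bounds~\eqref{short} and~\eqref{long} also apply with $r$ in place of $\ell$. They tend to zero as $w\to\infty$, uniformly in $r\le2/\kappa$. For bounded $w$, use the event that there is no recovery.
\end{proof}

Let $F_w(r)$ be the probability that all lives of a vertex of weight $w$ that lie inside a given open interval of length $r$ are passable. On this event there are at most $\kappa r/2$ updates in the interval, or its first $\lfloor\kappa r/2\rfloor$ complete lives are passable. Since $\kappa\ge c/T$, part (ii) gives
\begin{equation}\label{tail}
F_w(r)\le Ce^{-cr/T(w)} .
\end{equation}
Conversely, on average $1+\kappa r$ lives of a vertex meet $[0,r]$. Part (i) also applies to the first of them, counted from time $0$, by stationarity. Hence a vertex of weight $w$ that is infected at time $0$ satisfies
\begin{equation}\label{hold}
\P(\text{it is healthy at one of its updates in }[0,r])\le\frac C{\kappa(w)T(w)}+\frac{Cr}{T(w)} .
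\end{equation}
Both bounds hold in the network and in the limit.

\section{The critical infection rate}\label{s:crit}

In this section and the next we work with the limiting process.

\subsection{The infection inside one tree}
We say that a life is \emph{kept infected} if its recoveries are ignored. Let $M_n(w,dw')$ be the intensity of the weights of the touched lives at depth $n$ of $\cT_o$, under $\P_w$ with $o$ kept infected. By (P1) and (P2),
\[
M_1\le\lambda\beta\,g\otimes\nu\qquad\text{and}\qquad M_{n+k}\le M_nM_k.
\]
Put $\chi_n=\lambda\beta\,\nu(M_ng)$ for $n\ge0$, and $\chi=\sum_{n\ge0}\chi_n$. Then $\chi_0=\lambda\beta\nu(g)<\infty$, and
\begin{equation}\label{submult}
\chi_{n+k+1}\le\chi_n\chi_k,\qquad M_{n+2}\le\lambda\beta\chi_n\,g\otimes\nu,\qquad\sum_{n\ge1}M_ng\le\chi g .
\end{equation}
Thus $\chi<\infty$ if and only if $\chi_n<1$ for some $n$, and in this case $\chi_n$ decays geometrically.

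Different values of $\lambda$ are coupled by thinning the marks. Each $\chi_n$ is increasing in $\lambda$, and it is continuous by dominated convergence. Hence
\[
\{\lambda>0\colon\chi(\lambda)<\infty\}=(0,\lambda_*)\qquad\text{for some }\lambda_*\in(0,\infty],
\]
and $\chi(\lambda)\to\infty$ as $\lambda\uparrow\lambda_*$. For $\lambda<\lambda_*$, properties (P1), (P2) and~\eqref{submult} give a third property.
\begin{itemize}
\item[(P3)] If a life $z$ is kept infected during its last $\ell$ time units, the weights of the other lives of $\cT_z$ that it touches have intensity at most $Cw_z\ell\,\nu$. In particular, under $\P_w$ the weights of the touched lives of $\cT_o\setminus\{o\}$ have intensity at most $Cg(w)\nu$.
\end{itemize}

\subsection{Episodes}
Let $\lambda<\lambda_*$. Call a life \emph{fertile} if it is not the root of its tree and is infected at its end. Let $K(w,dw')$ be the intensity of the weights of the fertile lives of $\cT_o$.

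Given $f\colon[1,\infty)\to[0,1]$, colour each life $y$ independently with probability $f(w_y)$. Let $x_f(w)$ be the $\P_w$-probability that $\cT_o$ has a coloured fertile life. Let $x'_f(w)$ be the probability that, in addition, $o$ is infected at its end.

\begin{lemma}\label{fertile}
We have $x_f\asymp x_f'\asymp1\wedge(\nu(f)g)$, uniformly in $f$. Moreover $K\asymp g\otimes\nu$.
\end{lemma}

\begin{proof}
The upper bounds follow from (P3). For the lower bounds, call a child $v$ of $o$ \emph{productive} if
\begin{itemize}
\item $w_v\in B$, and the edge $ov$ has exactly one mark, at time $r$ say;
\item $v$ neither ends nor recovers during $[r,r+1]$;
\item $v$ has a coloured child $u$ such that the first mark of $vu$ in $[r,r+1]$ is connected to the end of $u$ by an infection path inside $\cT_u$.
\end{itemize}
By (P1), first marks in $[r,r+1]$ on edges from $v$ to its children have intensity at least $\lambda\beta e^{-\lambda}\nu$. As $1-\eps\ge c$, the third condition holds with probability at least $c\nu(f)$. So the times $r$ of productive children form a Poisson process on $I_o$ with intensity at least $cw\nu(f)$.

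Children with a single mark provide no bridges. The productive children are therefore independent of the set of times at which $o$ is infected. Condition on $b_o\in[1/\kappa,2/\kappa]$ and apply Lemma~\ref{hub}(iii) at the time of the first productive child. This gives $x'_f\ge c(1\wedge\nu(f)g)$. Finally, apply $Kf\ge x_f$ to small multiples of indicator functions to get $K\ge c\,g\otimes\nu$.
\end{proof}

An \emph{episode} is a maximal string of successive lives of a vertex that are all infected at birth. The first episode starts with $o$. Every fertile life in the tree of a life of an episode starts, through its successor, a \emph{child} episode. The episodes, with their weights as types, form a branching process. The number of lives in an episode is geometric with mean $1/\eps(w)$. By Wald's identity and Lemmas~\ref{hub} and~\ref{fertile}, the mean offspring kernel is
\begin{equation}\label{rankone}
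H(w,dw')=\frac{K(w,dw')}{\eps(w)}\asymp h(w)\,\nu(dw').
\end{equation}

Birkhoff's theorem~\cite{Bir} says that a positive linear operator which maps the positive cone to a set of finite projective diameter has a positive eigenvector. By~\eqref{rankone} and $\nu(h)<\infty$, it applies to the action of $H$ on functions and on measures. So there are $R=R(\lambda)>0$, a function $h_\lambda$ and a measure $\nu_\lambda$ with
\[
Hh_\lambda=Rh_\lambda,\qquad\nu_\lambda H=R\nu_\lambda,\qquad h_\lambda\asymp h,\qquad\nu_\lambda\asymp\nu .
\]
The last two relations follow from~\eqref{rankone} if we normalise by $\nu(h_\lambda)=\nu_\lambda(h)=1$.

The next proposition shows that the episodes become supercritical strictly before $\lambda_*$.

\begin{proposition}\label{range}
We have $R(\lambda)\to0$ as $\lambda\downarrow0$, and $R(\lambda)\to\infty$ as $\lambda\uparrow\lambda_*$.
\end{proposition}

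\begin{proof}
Both $K$ and $1/\eps$ increase with $\lambda$. The first claim follows from the bound $R\le\lambda\beta(1+\chi)\nu(g/\eps)$, which is a consequence of~\eqref{submult}.

Suppose $\lambda_*<\infty$ and let $\lambda\ge\lambda_*/2$. By monotonicity, the constants in this paragraph are uniform up to $\lambda_*$. The lives touched when $o$ is kept infected are those touched by ordinary infections started in $o$ at time $0$ or just after one of its recoveries. Each touched life other than $o$ is fertile with probability at least $c$. Hence $\sum_{n\ge1}M_n\le C(1+1/\kappa)K$. Choose $W$ with $\lambda_*\beta\,\nu(g\one_{(W,\infty)})\le\frac12$. Use the last bound for roots of weight at most $W$, and~\eqref{submult} for the others. This gives
\[
\chi\le\chi_0+C_W\,\nu(Hh)+\tfrac12\chi,
\]
so $\nu(Hh)\to\infty$ as $\lambda\uparrow\lambda_*$. As $H^2\ge c\,(Hh)\otimes\nu$, we get $R^2\ge c\,\nu(Hh)\to\infty$.

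Suppose $\lambda_*=\infty$. Before lives without marks are discarded, a given time in $I_o$ is covered by no child with probability $e^{-cw}$, where $c=\beta\nu(1)$. A covered recovery is bridged with probability tending to one as $\lambda\to\infty$, by a bridge that passes no other recovery. Hence $\lim_{\lambda\to\infty}\eps(w)\le e^{-cw}/\kappa(w)$. For $\lambda\ge1$ we have $R\ge c\,\nu(g/\eps)$ with a fixed constant, and this tends to infinity.
\end{proof}

\subsection{Pivotal marks}
We now show that $R$ is a Lipschitz function of $\lambda$. A mark is \emph{pivotal} for an event if the event holds but fails when that mark is deleted. A powerful vertex is surrounded by very many marks, and we must show that few of them are pivotal.

Let $z$ be a life of weight $w$, and let $s\le t$ lie in the closure of $I_z$. The \emph{branch} of a child $v$ consists of the edge $zv$ and the tree $\cT_v$. Fix any finite set of extra bridges. Write $s\leadsto t$ if one can move from $s$ to $t$ along $z$, avoiding its recoveries and using the extra bridges and the bridges provided by the branches.

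\begin{lemma}\label{pivot}
Let $\lambda<\lambda_*$ and $D>0$. The expected number of marks in the branches of $z$ that are pivotal for $\{s\leadsto t\}$ is at most
\[
Cw^\zeta\,\P(s\not\leadsto t)+C_D(1+t-s)^2w^{-D},
\]
uniformly in the extra bridges.
\end{lemma}

\begin{proof}
Keep a child $v$ infected during its whole life. Let $N_v$ count the marks on $zv$, and the marks in $\cT_v$ on an edge from an already touched life to one of its children. These include all marks of the branch that can be pivotal. By (P3), the second kind has mean at most $Cw_v|I_v|$.

Let $\mathfrak n$ be the intensity measure of the branches. For sets $J\subset I_z$ and $J'\subset I_z^2$ we claim
\begin{equation}\label{palm}
\begin{aligned}
\int N_v\one\{zv\text{ has a mark in }J\}\,d\mathfrak n&\le Cw|J|,\\
\int N_v\one\{zv\text{ has marks }r<r'\text{ with }(r,r')\in J'\}\,d\mathfrak n&\le Cw|J'|.
\end{aligned}
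\end{equation}
The first bound follows from (P1) and $\nu(1+g)<\infty$. For the second, write $d=r'-r$ and $\kappa=\kappa(w_v)$. Pairs of marks have intensity $\lambda^2\beta w\,e^{-\kappa d}\,dr\,dr'\,\nu(dw_v)$. Given such a pair, $|I_v|$ has mean $d+2/\kappa$, and $e^{-\kappa d}(d+2/\kappa)\le3/\kappa$. This proves~\eqref{palm}.

Let $A=\{r\in[s,t]\colon s\leadsto r\}$ and $A'=\{r\in[s,t]\colon r\leadsto t\}$. An added branch can create the connection only if its edge has marks $r<r'$ with $r\in A$ and $r'\in A'$. By the Mecke formula, the expectation in the lemma is at most
\begin{equation}\label{mecke}
\E\Big[\one\{s\not\leadsto t\}\int N_v\one\{zv\text{ has marks }r<r',\ r\in A,\ r'\in A'\}\,d\mathfrak n\Big].
\end{equation}
The integral is always at most $Cw(t-s)$, so we may assume that $w$ is large. Put $n=\lceil w^{\zeta/5}\rceil$ and consider the following conditions.
\begin{itemize}
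\item[(G1)] Every subinterval of $[s,t]$ of length at most one contains at most $n$ recoveries.
\item[(G2)] There is a bridge from $J$ to $J'$ for all intervals in $[s,t]$ as in~\eqref{void} with $|J||J'|\ge n/w$.
\item[(G3)] If $A$ has more than $n$ components, one of the first $n$ has length at least one. The same holds for the last $n$ components of $A'$.
\end{itemize}
They all hold except with probability $C(1+t-s)w^4e^{-cn}$. For (G1) this is a Poisson bound. For (G2) apply~\eqref{void} to intervals with endpoints in $w^{-1}\mathbb Z$. For (G3) condition on all bridges and reveal the recoveries in the order of time. Each component of $A$ starts at a stopping time and, unless it reaches $t$, lasts until the next recovery. So (G3) fails for $A$ with probability at most $(1-e^{-1})^n$, and time reversal treats $A'$. The failure of these conditions contributes the second term in the lemma.

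Now assume (G1)--(G3) and $s\not\leadsto t$. Let $J\subset A$ lie to the left of $J'\subset A'$, both being intervals of length at most $\frac18$. We claim that $|J||J'|<32n^2/w$. Suppose not. If their distance is at most $\frac34$, then (G2) connects them. Otherwise cut the gap into blocks of lengths in $[\frac18,\frac14]$. By (G1) each block contains an interval of length $1/(16n)$ without recoveries. By (G2) there are bridges from $J$ to the first half of the first of these, from the second half of each to the first half of the next, and finally to $J'$. In both cases $s\leadsto t$, a contradiction.

For $r<r'$ with $r\in A$ and $r'\in A'$, put
\[
X(r)=1\wedge|A\cap[s,r]|,\qquad Y(r')=1\wedge|A'\cap[r',t]|.
\]
By (G3) these two sets contain intervals of lengths $X(r)/(8n)$ and $Y(r')/(8n)$. The claim gives $X(r)Y(r')\le b:=Cn^4/w$, and $b<1$ for large $w$. There are three cases. If $X(r)\le b$, then $r$ lies in a set of measure at most $b$. If $Y(r')\le b$, the same holds for $r'$. Otherwise $X(r),Y(r')<1$, and $(r,r')$ lies in a set of area at most
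\[
|\{(x,y)\in[0,1]^2\colon xy\le b\}|=b\big(1+\log\tfrac1b\big).
\]
By~\eqref{palm}, the integral in~\eqref{mecke} is at most $Cn^4\log w\le Cw^\zeta$.
\end{proof}

\begin{proposition}\label{linear}
For $\lambda<\lambda'$ in a compact subinterval of $(0,\lambda_*)$ we have $R(\lambda')-R(\lambda)\asymp\lambda'-\lambda$.
\end{proposition}

\begin{proof}
Let primes refer to $\lambda'$. The eigenvalue equations give $(R'-R)\,\nu_\lambda(h_{\lambda'})=\nu_\lambda((H'-H)h_{\lambda'})$. As $H'\ge H$,
\begin{equation}\label{diff}
R'-R\asymp\nu\big((H'-H)h\big)=\nu\Big(\frac{(K'-K)h}{\eps'}+\frac{Kh}{\eps'}\cdot\frac{\eps-\eps'}{\eps}\Big).
\end{equation}
For $w\in B$, consider a child with weight in $B$ whose only mark is one of the additional marks, and require that neither it nor the root recovers. This shows $(K'-K)h(w)\ge c(\lambda'-\lambda)$, which gives the lower bound. By~\eqref{zeta}, the upper bound follows once we show
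\begin{equation}\label{lip}
\eps-\eps'\le C(\lambda'-\lambda)\,w^\zeta\eps,\qquad(K'-K)h\le C(\lambda'-\lambda)\,w^\zeta g .
\end{equation}

At rate $\lambda'$ only finitely many lives of $\cT_o$ are touched. We condition on that configuration and apply Russo's formula to the thinning of its marks. It says that the derivative in $\lambda$ of the probability of an increasing event is $1/\lambda$ times the expected number of pivotal marks. The first bound in~\eqref{lip} now follows from Lemma~\ref{pivot} with $z=o$, $s=0$, $t=b_o$ and $D$ large.

For the second bound we must show
\begin{equation}\label{pivsum}
\E_w\sum_{y\ne o}h(w_y)\,\#\{\text{marks pivotal for the fertility of }y\}\le Cw^\zeta g(w).
\end{equation}
Each pivotal mark lies either on an edge $zv$ of the path from $o$ to $y$, or in a branch not containing $y$ of a life $z$ on this path. We charge it to $z$. Let $s$ be the first infection time of $z$, and condition on $\ell=\ell_z$.

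For marks of the first kind, sum over the marks after time $s$ on the edges $zv$, and keep $v$ infected during its whole life. By (P1) and (P3) they contribute at most $Cw_z\ell\,\nu(h+g)\le Cw_z\ell$.

For marks of the second kind, suppose first that $y\in\cT_v$ for a child $v$ of $z$. Condition on everything outside $\cT_z$, on $I_z$ and on the branch of $v$. By the Mecke formula, the other branches and the recoveries of $z$ keep their original law. Call $r$ an \emph{entrance time} if an infection path from $(o,0)$ first reaches $z$ at time $r$. Call $r\ge s$ an \emph{exit time} if a mark of $zv$ at time $r$ leads to the end of $y$ inside $\cT_v$. The first entrance time is $s$. We may assume that there is an exit time, and we call the last one $t$. As extra bridges take
\begin{itemize}
\item the bridges through $v$ and through the parent of $z$;
\item the pairs $(s,r)$ for entrance times $r$, and the pairs $(r,t)$ for exit times $r$.
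\end{itemize}
Then $y$ is fertile if and only if $s\leadsto t$, so Lemma~\ref{pivot} applies. By (P3), the sum of $h(w_y)$ over all $y$ that have an exit time has mean at most $Cw_z\ell$. If $y=z\ne o$, the same argument applies with $t=b_z$.

The expected total charged to $z$ is therefore at most
\[
C\big(w_z^\zeta+(1+\ell)^2w_z^{-D}\big)\big(w_z\ell+h(w_z)\one_{\{z\ne o\}}\big).
\]
Average over $\ell$ using (P2), with $D$ large. We get $Cw^\zeta g(w)$ for $z=o$, and $Cw_z^\zeta h(w_z)$ otherwise. Summing over the touched lives with (P3) and~\eqref{zeta} proves~\eqref{pivsum}.
\end{proof}

By Propositions~\ref{range} and~\ref{linear} there is a unique $\lambda_c\in(0,\lambda_*)$ with
\[
R(\lambda_c)=1 .
\]
This is the critical rate of Theorem~\ref{main}. All estimates of this section are uniform in a neighbourhood of $\lambda_c$.

\section{Critical exponents}\label{s:exp}

\subsection{The nonlinear term}
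Let $\lambda<\lambda_*$. For $f\colon[1,\infty)\to[0,1]$, colour episodes of weight $w'$ independently with probability $f(w')$. Let $\Phi f(w)$ be the probability that an episode of weight $w$ has a coloured child. Conditioning on its first life gives $\Phi f=x_f+(1-\eps-x'_f)\Phi f$, that is
\begin{equation}\label{Phi}
\Phi f=\frac{x_f}{\eps+x'_f}.
\end{equation}
Put $\varphi(x)=x\wedge x^2$ and $\Psi(Q)=\nu(\varphi(Qh))$.

\begin{proposition}\label{nonlinear}
With $Q=\nu(f)$ we have $\Phi f\asymp1\wedge(Qh)$ and
\[
c\,\Psi(Q)\le\nu(Hf-\Phi f)\le C\,\Psi(Q)+C\,\nu(f^2).
\]
\end{proposition}

\begin{proof}
The first statement follows from~\eqref{Phi}, Lemma~\ref{fertile} and $g/\eps\asymp h$. Since $x_f\le Kf$,
\[
Hf-\Phi f\ge Hf\cdot\frac{x'_f}{\eps+x'_f}\ge c\,Qh\,(1\wedge Qh),
\]
which gives the lower bound. For the upper bound write
\begin{equation}\label{split}
Hf-\Phi f=\frac{Kf-x_f}\eps+\frac{x_f}\eps\cdot\frac{x'_f}{\eps+x'_f}.
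\end{equation}
The last term is at most $C\varphi(Qh)$.

Put $f_u=f(w_u)$ for $u\ne o$ and $f_o=0$, and let $Y$ be the sum of $f_u$ over the touched lives of $\cT_o$. Since $y-1+e^{-y}\le\varphi(y)$ and $\varphi$ is increasing,
\[
Kf-x_f\le\E\,\varphi(Y)=\E\sum_{u\text{ touched}}f_u\,(1\wedge Y).
\]
Given $u$, split $Y$ along the path from $o$ to $u$. A life $z$ of this path receives $f_z$ and the contributions of its branches that do not contain $u$. For a child $v$ of a touched life $z$, let $Y_v$ be the contribution of the branch of $v$ when $z$ is kept infected from its first infection. As $y\mapsto1\wedge y$ is subadditive, $\E\varphi(Y)$ is at most the expectation of
\[
\sum_{z\text{ touched}}\Big[f_z\Big(1\wedge\Big(f_z+\sum_vY_v\Big)\Big)+\sum_vY_v\Big(1\wedge\Big(f_z+\sum_{v'\ne v}Y_{v'}\Big)\Big)\Big],
\]
where $v,v'$ run over the children of $z$. Given $\ell_z$, the sum $\sum_vY_v$ has mean at most $Cw_z\ell_zQ$ by (P3). By the Mecke formula and Jensen's inequality, the bracket has conditional mean at most $\varphi(f_z+Cw_z\ell_zQ)$. Averaging over $\ell_z$ gives at most $Cf_z^2+C\varphi(Qg(w_z))$. Summing over $z$ with (P3),
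\[
Kf-x_f\le C\varphi(Qg)+Cg\,\big(\nu(f^2)+\Psi(Q)\big).
\]
Finally $\varphi(Qg)/\eps\le\varphi(Qg/\eps)\le C\varphi(Qh)$ and $\nu(g/\eps)<\infty$. Insert these bounds in~\eqref{split} and integrate.
\end{proof}

The function $h$ is regularly varying with index $1+\sigma$, and $\nu(W,\infty)\asymp W^{2-\tau}$. Split the integral defining $\Psi$ at $h=1/Q$, and recall that $\alpha=(\tau-2)/(1+\sigma)>1$. As $Q\downarrow0$ we get
\begin{equation}\label{Psi}
\Psi(Q)\asymp\begin{cases}
Q^\alpha\big(\log\frac1Q\big)^{-\iota\alpha}&\text{if }\alpha<2,\\[1mm]
Q^2\big(\log\frac1Q\big)^{1-\iota}&\text{if }\alpha=2,\\[1mm]
Q^2&\text{if }\alpha>2.
\end{cases}
\end{equation}
Here we used that $\nu(h^2)<\infty$ if $\alpha=2$ and $\iota=1$. In all cases $\Psi(Q)=Q^{1+1/\xi+o(1)}$.

\subsection{The density near the critical rate}
Let $q_k=\Phi^k1$. Then $q_k(w)$ is the probability that generation $k$ of the episodes is nonempty. Each episode touches finitely many lives, and the process does not explode. So the decreasing limit $q$ of the $q_k$ is the survival probability, and $\rho(\lambda)=\mu(q)$.

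Put $Q_k=\nu_\lambda(q_k)$. The first statement of Proposition~\ref{nonlinear} shows that, for $k\ge1$,
\[
Q_k\asymp Q_{k-1},\qquad q_k\asymp1\wedge(Q_kh),\qquad\mu(q_k)\asymp Q_k .
\]
In particular $\nu(q_k^2)\le C\Psi(Q_k)$, and the second statement gives
\begin{equation}\label{rec}
R\,Q_k-Q_{k+1}=\nu_\lambda(Hq_k-\Phi q_k)\asymp\Psi(Q_k).
\end{equation}
The limit $Q=\lim Q_k$ therefore satisfies
\[
(R-1)\,Q\asymp\Psi(Q)\qquad\text{and}\qquad\rho(\lambda)\asymp Q.
\]
If $\lambda\le\lambda_c$, this forces $Q=0$. If $\lambda_c<\lambda<\lambda_*$, the decreasing sequence $(Q_k)$ cannot tend to zero, by~\eqref{rec} and because $\Psi(x)=o(x)$. Hence $\rho(\lambda)>0$, and by monotonicity this holds for all $\lambda>\lambda_c$. By Proposition~\ref{linear},
\[
\Psi(Q)/Q\asymp\lambda-\lambda_c\qquad\text{as }\lambda\downarrow\lambda_c .
\]
Inverting this relation with~\eqref{Psi} proves Theorem~\ref{main}(d).

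\subsection{Decay in time}
We now prove Theorem~\ref{main}(b) and the last statement of (a). At $\lambda_c$, relation~\eqref{rec} gives $k\asymp\int_{Q_k}^{Q_0}dx/\Psi(x)$ for large $k$. Hence
\begin{equation}\label{gen}
\P_\mu(\text{generation $k$ is nonempty})=k^{-\xi+o(1)} .
\end{equation}
For $\lambda<\lambda_c$ this probability is at most $CR^k$. Let $P(W)$ be the $\P_\mu$-probability that some episode has weight larger than $W$.

\begin{lemma}\label{findhub}
If $\lambda<\lambda_c$, then $P(W)\asymp W^{2-\tau}$. If $\lambda=\lambda_c$, then $P(W)\le W^{-(1+\sigma)+o(1)}$, with equality if $\alpha<2$.
\end{lemma}

\begin{proof}
For $\lambda<\lambda_c$ the upper bound follows from $\sum_k\mu H^k\le C\nu$, and the lower bound from $P(W)\ge\mu(\Phi\one_{(W,\infty)})$.

Let $\lambda=\lambda_c$. Flag each episode of weight larger than $W$ independently with a small fixed probability $b$. Let $f(w)$ be the $\P_w$-probability that some episode is flagged, and let $Q=\nu(f)$. Then
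\[
f=\Phi f+b\one_{(W,\infty)}(1-\Phi f),
\]
and $P(W)\asymp\mu(f)\asymp Q$. As $\nu_\lambda H=\nu_\lambda$,
\[
\nu_\lambda(Hf-\Phi f)=b\,\nu_\lambda\big(\one_{(W,\infty)}(1-\Phi f)\big).
\]
Proposition~\ref{nonlinear} gives $\Psi(Q)\le CW^{2-\tau}$, and~\eqref{Psi} gives the upper bound.

If $\Phi f>\frac12$ somewhere on $(W,2W]$, then $Q\ge c/h(W)$. Otherwise the last display, Proposition~\ref{nonlinear} and the bound $\nu(f^2)\le C\Psi(Q)+Cb^2W^{2-\tau}$ give
\[
cb\,W^{2-\tau}\le C\Psi(Q)+Cb^2W^{2-\tau},
\]
with constants independent of $b$. For small $b$ we obtain $\Psi(Q)\ge cW^{2-\tau}$. If $\alpha<2$, both cases give the lower bound.
\end{proof}

\subsubsection*{Lower bounds}
An episode of generation $k$ that starts before time $t$ requires a chain with $k$ steps in $[0,t]$. For $k=\lceil Ct\rceil$ with $C$ large, this has probability $O(e^{-t})$ by~\eqref{chain}. So~\eqref{gen} gives $I(t)\ge t^{-\xi+o(1)}$ at $\lambda_c$.

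If $\sigma>0$, choose $W=t^{1/\sigma+o(1)}$ so that, by~\eqref{hold}, an episode of weight larger than $W$ lasts longer than $t$ with probability at least $\frac12$. Applying this to the first such episode gives $I(t)\ge P(W)/2$. Lemma~\ref{findhub} now yields the lower bound for $\lambda<\lambda_c$. It also yields the lower bound at $\lambda_c$ when $\delta<\xi$, because then $\tau<3+2\sigma$ and so $\alpha<2$.

\subsubsection*{Upper bounds}
Let $\lambda\le\lambda_c$ and fix a small $\vartheta>0$. Put $W=t^{(1-3\vartheta)/\sigma}$ if $\sigma>0$, and $W=t^\xi$ if $\sigma=0$. Then $T$ and $1/\kappa$ are at most $Ct^{1-3\vartheta}$ on $[1,W]$. Put also
\[
u=t^{1-\vartheta},\qquad m=\nu\big(hT\one_{[1,W]}\big)=W^{(3+2\sigma-\tau)_++o(1)},\qquad k=\lceil u/m\rceil ,
\]
and note that $ct^{2\vartheta}\le k\le Ct$. We exclude three events in turn.

The first is that generation $k$ is nonempty. For $\lambda<\lambda_c$ its probability is at most $CR^k$. At $\lambda_c$ it is at most $t^{-\delta+O(\vartheta)}$ by~\eqref{gen}. Indeed, $k=t^{1-\vartheta+o(1)}$ if $\tau\ge3+2\sigma$, and $k\ge t^{(\tau-3-\sigma)/\sigma-\vartheta+o(1)}$ otherwise.

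The second is that a life of weight larger than $W$ is touched. The first such life is $o$, or else is fertile with probability at least $c$. So this event has probability at most $CP(W)$. By Lemma~\ref{findhub} this is at most $t^{-\delta+O(\vartheta)}$ at $\lambda_c$, and at most $t^{-(\tau-2)/\sigma+O(\vartheta)}$ if $\lambda<\lambda_c$ and $\sigma>0$.

The third is that one of the following occurs in an episode of generation less than $k$:
\begin{itemize}
\item the episode has weight at most $W$ and lasts longer than $u/2$;
\item it touches a life at depth at least $t^\vartheta$ in one of its trees;
\item it touches a non-root life of weight at most $W$ with remaining time larger than $t^{1-2\vartheta}/2$.
\end{itemize}
We have $\sum_{j<k}\mu(H^jh)\le Ck$. So this event has probability $O(e^{-ct^\vartheta})$, by~\eqref{tail}, the geometric decay of $\chi_n$, (P2) and (P3).

Outside these three events, every life touched by an episode ends within time $u$ of the start of that episode. Call a child episode \emph{regular} if its \emph{delay} $d$, the time between the start of its parent and its own start, is at most $u$, and all lives on the path leading to it have weight at most $W$. If the infection is alive at time $t$, then a line of fewer than $k$ regular children has total delay at least $t-u$.

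Let $\tilde H$ be the intensity kernel of regular children, each counted with the factor $e^{d/u}\le1+2d/u$. Clearly $\tilde H\le3H$. We claim that, on $[1,W]^2$,
\begin{equation}\label{tilt}
\tilde H(w,dw')\le H(w,dw')+\frac Cu\,h(w)\big(T(w)+m+T(w')\big)\,\nu(dw').
\end{equation}
Suppose the child comes from a fertile life $y$ in the tree of the $n$th life of the episode. Then $d$ is at most the total length of the first $n-1$ lives, plus the sum of $\ell_z$ over the path from the root of that tree to $y$. The first part contributes at most
\[
\sum_{n\ge2}\frac{n-1}{\kappa}(1-\eps)^{n-2}K=\frac K{\kappa\eps^2}\le C\,(hT)\otimes\nu .
\]
For the second part apply (P2) and (P3) in a single tree. The root, the interior of the path, and $y$ contribute at most $Cg(w)\nu(dw')$ times
\[
\frac1{\kappa(w)},\qquad\nu\Big(\frac g\kappa\one_{[1,W]}\Big)\le Cm,\qquad\frac1{\kappa(w')},
\]
respectively. Multiplying by the mean number $1/\eps(w)$ of trees proves~\eqref{tilt}.

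Let $\tilde\nu$ be the restriction of $\nu_\lambda+C_1u^{-1}T\nu$ to $[1,W]$, with $C_1$ a large constant. Use~\eqref{tilt} for its first summand and $\tilde H\le3H$ for the second. This gives $\tilde\nu\tilde H\le(1+Cm/u)\tilde\nu$. So a line as above exists with probability at most
\[
Ck\,(1+Cm/u)^k\,e^{-(t-u)/u}\le Ct\,e^{-t^\vartheta}.
\]
Letting $\vartheta\downarrow0$ completes the proof.\qed

\section{Survival and the metastable density}\label{s:surv}

We return to the finite network and prove Theorem~\ref{main}(c). Call a vertex \emph{light} if its weight lies in $B$.

\begin{proposition}\label{double}
Let $\lambda>\lambda_c$. There are $L,c,c_1>0$ such that the following holds for large $N$. Start the infection from any set of $k\le c_1N$ light vertices, and use only edges created after time $0$. Then, with probability at least $1-e^{-ck}$, at least $2k$ light vertices are infected at time $L$.
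\end{proposition}

\begin{proof}
By monotonicity we may assume $\lambda<\lambda_*$. Consider first the limiting process, with all lives born before time $0$ deleted. Let $Y$ be the number of light vertices infected at time $L$. We show that for a suitable $L$,
\begin{equation}\label{four}
\E_wY>4\qquad\text{for all }w\in B .
\end{equation}

As $H^n\one_B\ge cR^nh$, we can fix $n$ with $H^n\one_B\ge3$ on $B$. Let $Z_s$ be the number of light episodes of generation $n$ that start before time $s$, when all lives born before time $-s$ are deleted. As $s\uparrow\infty$, the mean $\E_wZ_s$ increases to $H^n\one_B(w)$. On a bounded time interval the law $\P_w$, without the weight label of the initial vertex, is continuous in $w$ in total variation. So $\E_wZ_s$ is lower semicontinuous in $w$. By compactness there is $s\ge2$ with $\E_wZ_s>2$ for all $w\in B$.

With probability $e^{-s-1}$ the initial vertex has no recovery before time $s+1$. It can then infect a light life born after time $0$, which has no recovery and ends during $[s,s+1]$. So the weights and starting times of episodes have intensity at least $c\,\mu(dw')\,dr$ on $B\times[s,s+1]$, with $c$ independent of $w\in B$. For an episode that starts after time $s$, all deleted lives are born more than $s$ time units before its start. We may therefore iterate the count $Z_s$. After $j$ iterations we obtain an intensity of light episodes that does not depend on $w$, has mass at least $c2^j$, and has starting times at most $(j+1)s+1$. For large $j$, some interval $[L-1,L]$ receives mass larger than $4e$. Each of these vertices has no recovery before time $L$ with probability at least $1/e$. This proves~\eqref{four}.

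Recall the graph $G^*$ from the proof of Lemma~\ref{local}. Let $Y'$ count the light vertices infected at time $L$, using only edges created after time $0$ and only the ball of radius $n'$ in $G^*$ around the initial vertex. Set $Y'=0$ if this ball has more than $M$ vertices or contains a weight larger than $M$. Choose first $n'$ and then $M$ large. By~\eqref{four}, compactness and local convergence, $\E_iY'\ge\frac72$ for all light $i$ and all large $N$.

Now treat the $k$ initial vertices one after the other. At each step let $U$ consist of the other initial vertices and all vertices found earlier. Explore the ball in $G^*\setminus U$, and stop as soon as it violates one of the bounds $M$. Then $|U|\le(M+2)k$, and nothing has been revealed about vertices and pairs outside $U$. If we add independent copies of the data involving $U$, the probability that the unrestricted ball obeys both bounds and meets $U$ is at most $CM^3|U|/N$. So for small $c_1$ the count at each step lies in $[0,M]$ and has conditional mean at least $3$. The counts refer to disjoint sets of vertices, and Azuma's inequality gives the result.
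\end{proof}

The event in Proposition~\ref{double} does not involve the edges present at the start. So the proposition can be applied at any stopping time, conditionally on the past. Apply it repeatedly until there are $\lfloor c_1N\rfloor$ infected light vertices, and then to maintain this number. For some $c_2>0$, it follows that an infection with at least $k$ infected light vertices survives for a further time $e^{c_2N}$, except with probability
\begin{equation}\label{fail}
\sum_{j\ge0}e^{-c2^jk}+o(1).
\end{equation}
Starting from all vertices infected, we get $\Tex\ge e^{c_2N}$ with high probability.

Let $t_N\to\infty$ with $t_N\le e^{c_2N}$. As $I_N$ is decreasing, $\limsup I_N(t_N)\le\rho(\lambda)$. For the converse let $\mathcal K_k$ be the event that, at some time, $k$ light vertices are infected. We have $\inf_w\P_w(\mathcal K_k)>0$, since the initial vertex may infect $k$ light vertices during $[0,1]$ with none of them recovering. If the limiting process survives, it touches infinitely many lives. By (P2) and L\'evy's zero-one law, $\mathcal K_k$ then occurs almost surely. So the $\P_\mu$-probability that $\mathcal K_k$ occurs before time $t$ has a limit of at least $\rho(\lambda)$ as $t\to\infty$. Lemma~\ref{local}, \eqref{dual} and~\eqref{fail} give
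\[
\liminf_{N\to\infty}I_N(t_N)\ge\rho(\lambda)-\sum_{j\ge0}e^{-c2^jk}.
\]
Letting $k\to\infty$ proves Theorem~\ref{main}(c).\qed

\section{The extinction time below the critical rate}\label{s:ext}

Let $\lambda<\lambda_c$. We begin with the lower bound. If $\eta<\frac12$, then $T(w_1)\asymp T_N$, and~\eqref{hold} for vertex $1$ gives $\P(\Tex\le xT_N)\le Cx+o(1)$. If $\eta\ge\frac12$, then with high probability some vertex has no recovery before time $\frac12\log N$. The upper bound rests on the following proposition.

\begin{proposition}\label{upper}
There is a constant $C_2$ such that the following holds for large $N$ and $t=C_2T_N$. The existence of an infection path from time $0$ to time $t$ implies an event of probability at most $\frac12$ that is independent of the initial graph.
\end{proposition}

Applied to successive intervals, the proposition gives $\P(\Tex>kt)\le2^{-k}$ for all $k$. This completes the proof of Theorem~\ref{main}.

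\subsection{Cutting an infection path}
Fix $L>0$, to be chosen later. Let $\pi$ be an infection path from time $0$ to time $t$. At a jump we regard it as being at both endpoints of the edge.

Put $s_1=0$, and let $\mathcal S_0$ be the set of all lives that contain time $0$. Suppose we have defined a time $s_k<t$ and a set $\mathcal S_{k-1}$ of lives born no later than $s_k$, which includes the life occupied by $\pi$ at time $s_k$. We define \emph{stage} $k$ as follows.
\begin{itemize}
\item Let $z_k$ be the life of $\mathcal S_{k-1}$ that $\pi$ visits last. It contains the time $s_k$. Its vertex $j_k$ is the \emph{source} of the stage.
\item Let $A_k$ be the set of times that can be reached from $[s_k,b_{z_k})$ by moving forward along $j_k$, crossing recoveries only by jumping between two marks of the same edge. Let $r_k$ be the last time in $A_k\cap[0,t]$ at which $\pi$ is at $j_k$.
\item If $r_k=t$, stop. Otherwise $\pi$ leaves $j_k$ at time $r_k$, along an edge $e_k$ to a vertex $u_k$. This is because a sojourn of $\pi$ at $j_k$ contains no recovery, and so stays in $A_k$ once it has entered it.
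\item Put $s_{k+1}=r_k+L$. If $s_{k+1}\ge t$, stop. Otherwise let $\mathcal S_k$ be the set of lives that $\pi$ visits during $(r_k,s_{k+1}]$.
\end{itemize}
The \emph{length} of the stage is $r_k-s_k+L$. Every stage but the last produces three events:
\begin{itemize}
\item[(E1)] all lives of $j_k$ inside $(s_k,r_k)$ are passable;
\item[(E2)] there is a mark between $j_k$ and $u_k$ at time $r_k$;
\item[(E3)] the infection started from $u_k$ at time $r_k$ touches, by time $s_{k+1}$, the life of $j_{k+1}$ that contains $s_{k+1}$.
\end{itemize}
The last stage produces at least (E1).

\begin{lemma}\label{disjoint}
All these events are witnessed by pairwise disjoint sets of edges created after time $0$.
\end{lemma}

\begin{proof}
For (E1) take the edges at the lives concerned. They exist only within $(s_k,r_k)$, so they differ from all the other witnesses. For (E2) take $e_k$. For (E3) take the edges used by $\pi$ during $(r_k,s_{k+1}]$, which have both endpoints in $\mathcal S_k$.

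Since $[s_k,b_{z_k})\subset A_k$, the path never visits $\mathcal S_{k-1}$ after time $r_k$. Hence the sets $\mathcal S_0,\mathcal S_1,\dots$ are disjoint, and so are the witnesses of the events (E3). The edge $e_k$ has an endpoint in $\mathcal S_k$, so it is not in an earlier such witness. Nor is it used after time $r_k$: a later mark of $e_k$ belongs to $A_k$, and using it would contradict the choice of $r_k$. Finally, every witnessing edge has an endpoint outside $\mathcal S_0$.
\end{proof}

We can now count sequences of consecutive stages. Apply the Mecke formula to the Poisson points $r_k$, and then condition on all Poisson processes. The edges are then independent Bernoulli variables, and (E1)--(E3) are increasing in them. By the inequality of van den Berg and Kesten~\cite{BK}, the probability that increasing events occur with disjoint witnesses is at most the product of their probabilities. The conditional probabilities of (E1) and (E3) depend only on the Poisson processes in $(s_k,r_k)$ and $(r_k,s_{k+1})$, respectively. These time intervals are disjoint, so the expectation of the product factorises.

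By stationarity, the exit from a source $j$ at time $r_k=s_k+r$, followed by a new source $j'$, therefore contributes at most
\begin{equation}\label{weight}
F_{w_j}(r)\,\lambda\,dr\sum_up_{j,u}\,\P_u(j'\in S_L)\le F_{w_j}(r)\,w_j\,\omega_{j'}\,dr,
\end{equation}
where
\[
\omega_{j'}=\frac{\lambda\beta}N\sum_uw_u\,\P_u(j'\in S_L).
\]
The expected number of sequences of consecutive stages is bounded by the integral of the product of these contributions. This remains true if events at either end of the sequence are omitted.

\subsection{Proof of Proposition~\ref{upper}}
We first show that the quantity $m(L)$ from~\eqref{mL} tends to zero as $L\to\infty$. By (P3), an episode of weight $w$ infects new vertices whose values of $h$ sum to at most $Ch(w)$ on average. So if the initial weight is distributed according to $\nu$, the sum of $h$ over all vertices ever infected has mean at most
\[
C\sum_{k\ge0}\nu(H^kh)\le C\sum_{k\ge0}R^k<\infty .
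\]
Almost surely $S_L$ is empty for large $L$. Dominated convergence gives $m(L)\to0$.

Call vertex $j$ a \emph{star} if $j\le N^\zeta$. Put $\theta=\theta_0N^{-(1-\zeta)\gamma\sigma}$, so that $\theta T(w_j)\le\theta_0$ for all other vertices. By~\eqref{tail} there is $C_0$, independent of $L$, such that for all small $\theta_0$,
\[
\int_0^\infty F_{w_j}(r)e^{\theta r}dr\le C_0T(w_j)\qquad\text{for }j>N^\zeta .
\]
Choose $L$ with $C_0\lambda\beta\,m(L)\le\frac18$, and then $\theta_0$ so small that also $e^{\theta_0L}\le2$. By Lemma~\ref{local}, for large $N$,
\begin{equation}\label{contract}
\omega_j\le\frac{Cw_j}N\quad\text{for all }j,\qquad\sum_{j>N^\zeta}\omega_jw_j\int_0^\infty F_{w_j}(r)\,e^{\theta(r+L)}\,dr\le\frac12 .
\end{equation}
We consider three bad events. Each is defined using only edges created after time $0$, and the last two require disjoint witnesses.

\smallskip
\emph{A long stage.} If $r_k-s_k>t/8$, then all lives of $j_k$ inside one of the sixteen intervals $(lt/16,(l+1)t/16)$ are passable. By~\eqref{tail}, this happens for some vertex with probability at most
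\[
C\sum_{j=1}^N\exp\big(-cC_2T_N/T(w_j)\big).
\]
We have $T_N/T(w_j)\ge cj^{\gamma\sigma/2}$ if $\sigma>0$, and $T_N/T(w_j)=\log N$ if $\sigma=0$. So the bound is at most $\frac14$ for large $C_2$.

\smallskip
\emph{Two stages whose sources are stars.} In this case there is an exit from a star at some time in $[0,t]$, followed by $n\ge0$ stages with other sources, and then by a star as source. By~\eqref{weight} and~\eqref{contract}, this has probability at most
\[
t\Big(\sum_{j\le N^\zeta}w_j\Big)\Big(\sum_{n\ge0}2^{-n}\Big)\Big(\sum_{j\le N^\zeta}\omega_j\Big)\le C\,t\,N^{2\gamma+2\zeta-1},
\]
which tends to zero by~\eqref{zeta}.

\smallskip
\emph{A long run without stars.} This is an exit from any vertex at some time in $[0,t]$, followed by consecutive stages of total length at least $t/4$, each of which has an exit and a source that is not a star. The last exit, from $j$ say, has rate $\lambda\sum_up_{j,u}\le Cw_j$. By~\eqref{weight} and~\eqref{contract}, the probability is at most
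\[
C\,t\Big(\sum_jw_j\Big)e^{-\theta t/4}\sum_{n\ge1}2^{-n}\le C\,tN\,e^{-\theta t/4}.
\]
If $\sigma>0$, then $\theta t$ grows at least like a power of $N$. If $\sigma=0$, then $\theta t=\theta_0C_2\log N$. For large $C_2$ the bound tends to zero in both cases.

\smallskip
Suppose there is an infection path from time $0$ to time $t$, and the first two bad events fail. Remove the first stage, the last stage, and the stage whose source is a star if there is one. Their total length is at most $3(t/8+L)\le t/2$. The remaining stages form at most two runs, and one of these has length at least $t/4$. So the third bad event occurs. The union of the three bad events is independent of the initial graph, and for large $N$ it has probability at most $\frac12$.\qed

\end{document}
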